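\documentclass[a4paper,DIV=12,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
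\DeclareMathOperator{\coker}{coker}

\title{Norms, permutation characters and annihilators of class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Bullach and Mac\'ias Castillo on derivatives at $s=0$ of the $L$-series of $p$-elementary extensions of number fields. The first, a case of a conjecture of Burns--Kurihara--Sano, is deduced from the class number formula and an identity of permutation characters. The second, an annihilation theorem for ray class groups, is deduced from a Herbrand quotient and the structure of finite $\Z[\zeta_p]$-modules.
\end{abstract}

\section{Introduction and statement of main results}

Stark's conjectures relate the leading terms of Artin $L$-series at $s=0$ to regulators of units. For abelian extensions they have an integral form, due to Stark \cite{Sta80} for simple zeros and to Rubin \cite{Rub96} for zeros of any order. Burns, Kurihara, and Sano \cite{BKS} refined Rubin's conjecture to a formula for a Fitting ideal. Bullach and Mac\'ias Castillo \cite{BM} proved this formula for two families of extensions and showed that it leads to annihilators of class groups. The purpose of this note is to prove their results more simply.

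Let $K/k$ be a finite abelian extension of number fields with group $G$. A `Rubin datum' for $K/k$ is a triple $(S,V,T)$ of finite sets of places of $k$ such that
\begin{enumerate}[label=(H\arabic*)]
\item every infinite place, and every place ramified in $K$, lies in $S$;
\item $V\subsetneq S$, and every place in $V$ splits completely in $K$;
\item $T\cap S=\emptyset$, and the group $\cO^\times_{K,S,T}$ of $S$-units of $K$ that are congruent to $1$ at all places above $T$ is torsion-free.
\end{enumerate}
Throughout, $r=|V|$ and $d=|S\setminus V|$. Let $Y_{K,S}$ be the free abelian group on the places of $K$ above $S$, and $X_{K,S}$ its subgroup of elements of degree zero. By Dirichlet's theorem, $x\mapsto-\sum_w\log|x|_w\cdot w$ defines an isomorphism $\lambda\colon\R\otimes\cO^\times_{K,S,T}\to\R\otimes X_{K,S}$. For a character $\chi$ of $G$, with idempotent $e_\chi\in\C[G]$, the continuation of
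\[
L_{S,T}(\chi,s)=\prod_{v\in T}(1-\chi(\mathrm{Frob}_v)\NN v^{1-s})\prod_{v\notin S}(1-\chi(\mathrm{Frob}_v)\NN v^{-s})^{-1}
\]
vanishes to order at least $r$ at $s=0$. To each $f\in\Hom_{\Z[G]}(\cO^\times_{K,S,T},X_{K,S})$ we attach the element
\[
\theta_K(f)=\Big(\sum_\chi\lim_{s\to0}s^{-r}L_{S,T}(\chi^{-1},s)\,e_\chi\Big)\cdot{\det}_{\R[G]}(f\lambda^{-1})\in\R[G],
\]
and we let $\cI_K$ be the $\Z[G]$-module that these elements generate. The Rubin--Stark Conjecture asserts that $\cI_K\subseteq\Z[G]$ (see Remark \ref{rk:span}).

Let $\Cl_{K,S,T}$ be the ray class group of $\cO_{K,S}$ modulo the product of the places above $T$, and let $K_T^\times\subseteq K^\times$ consist of the elements congruent to $1$ at these places. The Selmer module $\Sel_{K,S,T}$ of \cite[Def.~2.1]{BKS} is the quotient of $\Hom(K_T^\times,\Z)$ by the maps $\sum_wx_w\ord_w$, where $x_w\in\Z$ and $w$ runs over the places not above $S\cup T$. With the contragredient action on duals, there is an exact sequence
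\begin{equation}\label{eq:sel}
0\to\Hom(\Cl_{K,S,T},\Q/\Z)\to\Sel_{K,S,T}\to\Hom(\cO^\times_{K,S,T},\Z)\to0.
\end{equation}
We write $\#$ for the involution of $\Z[G]$ that inverts the elements of $G$. The first main theorem of \cite{BM} is the following case of \cite[Conj.~7.3]{BKS}.

\begin{thm}\label{thm:1}
Assume one of the following.
\begin{enumerate}[label=(\roman*)]
\item $K$ is Galois over a subfield $\kappa$ of $k$, with group the affine group $\Aff(q)=\F_q\rtimes\F_q^\times$ for some prime power $q$, and $G$ is the subgroup of translations.
\item $K/k$ is biquadratic.
\end{enumerate}
Then $\cI_K=\Fitt^r_{\Z[G]}(\Sel_{K,S,T})^\#$ for every Rubin datum with $|S|>|V|+1$.
\end{thm}

In case (i), the proof in \cite{BM} exploits the fact that all non-trivial characters of $G$ induce the same character of $\Aff(q)$. It obtains the rationality of the corresponding normalised leading term from Tate's theorem on rational-valued characters \cite[Ch.~II, Thm.~6.8]{Tate}, and its valuations from the class number formulas of $k$ and $K$. We use the same fact, but write the induced character as a difference of two permutation characters. The class number formulas of $\kappa$ and of a subfield of degree $q$ over $\kappa$ then give rationality and valuations in one step, and the same reasoning covers case (ii). Tate's theorem, reduced norms, and the norm and descent maps between determinant modules are no longer needed. Like \cite{BM}, we quote formal properties of the complexes of \cite{BKS}; these are listed in \S\,\ref{sec:complexes}. For earlier work on extensions with group $\Aff(q)$, see Johnston and Nickel \cite{JN16}.

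For the second theorem, fix a prime $p$ and put $s_p=\dim_{\F_p}(\Cl_{k,S,T}\otimes\F_p)$. Note that a Rubin datum for $K/k$ is also one for every subextension $L/k$.

\begin{thm}\label{thm:2}
Assume that $G\cong(\Z/p\Z)^m$, and let $(S,V,T)$ be a Rubin datum with
\begin{equation}\label{eq:bound}
|S|\geq\max\big\{|V|+2,\ |V|-\max\{s_p,1\}+(p-1)(m-1)+3\big\}.
\end{equation}
If $\cI_L\subseteq\Fitt^r_{\Z[\Gal(L/k)]}(\Sel_{L,S,T})^\#$ for every subextension $L/k$ of degree $p$, then
\[
\cI_K\subseteq\Ann_{\Z[G]}(\Cl_{K,S,T}).
\]
\end{thm}

In \cite[\S\,4]{BM}, Weil-\'etale complexes are first used to prove a divisibility of Rubin--Stark elements in an exterior bidual. Annihilation is then obtained by adjoining auxiliary primes and arguing as for Stark systems (see also \cite[App.~A]{BB}). We need neither step. Instead we show directly that the image of $\theta_K(f)$ in each $\Z[\Gal(L/k)]$ is $[K:L]$ times an annihilator of $\Cl_{L,S,T}$, and we pull these annihilators back along the norm maps. The only property of the Selmer module that enters is \eqref{eq:sel}.

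\begin{rk}
\begin{enumerate}[label=(\alph*)]
\item The second main theorem of \cite{BM} has $s_p$ in place of $\max\{s_p,1\}$ and assumes equality for each $L/k$, so it is contained in Theorem \ref{thm:2}. (The bound that we obtain for $s_p=0$ also occurs in a remark there.) Our proof uses the hypothesis on $L/k$ for the given datum only.
\item The passage to subfields of degree $p$ is taken from \cite{BM}, as is the idea of gaining powers of $p$ from the places in $S\setminus V$ and from the norm map onto $\Cl_{k,S,T}$. For $p=2$, results of this kind and the use of quadratic subfields go back to Sands \cite{San04,San12} and Mac\'ias Castillo \cite{Mac12}.
\end{enumerate}
\end{rk}

As in \cite{BM}, the two theorems combine to give an unconditional result.

\begin{cor}
Let $\kappa$ be a number field with $\kappa\cap\Q(\mu_p)=\Q$, and let $a_1,\dots,a_m\in\kappa^\times$ be independent modulo $p$-th powers. Put $k=\kappa(\mu_p)$ and $K=k(\sqrt[p]{a_1},\dots,\sqrt[p]{a_m})$. For every Rubin datum satisfying \eqref{eq:bound}, the Rubin--Stark Conjecture holds for $K/k$, and $\cI_K$ annihilates $\Cl_{K,S,T}$.
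\end{cor}

\begin{proof}
The $a_i$ remain independent in $k$ because $p\nmid[k:\kappa]$. By Kummer theory $G\cong(\Z/p\Z)^m$, and each $L$ of degree $p$ over $k$ is the splitting field over $\kappa$ of some $x^p-a$. Since $[L:\kappa]=p(p-1)$, its group is $\Aff(p)$. Thus Theorem \ref{thm:1} supplies the hypothesis of Theorem \ref{thm:2}.
\end{proof}

\section{Stickelberger elements}

For a $G$-module $M$ put $M^\chi=e_\chi(\C\otimes M)$. Maps induced by extension of scalars, or by passage to components, keep their names. We write $\one$ for a trivial character, and $\NN_H$ for the sum of the elements of a finite group $H$.

By (H2), the projection $\pr\colon X_{K,S}\to Y_{K,V}$ is surjective and its target is $\Z[G]$-free of rank $r$. We fix a section and so write
\[
X_{K,S}=Y_{K,V}\oplus X_{K,S\setminus V}.
\]
The order of vanishing of $L_{S,T}(\chi^{-1},s)$ at $0$ is $\dim X_{K,S}^\chi$ \cite[Ch.~I, Prop.~3.4]{Tate}. If $L^*_{S,T}(\chi^{-1})$ denotes its leading coefficient, it follows that
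\begin{equation}\label{eq:comp}
\chi(\theta_K(f))=
\begin{cases}
L^*_{S,T}(\chi^{-1})\det(f\lambda^{-1}\mid X_{K,S}^\chi)&\text{if }X^\chi_{K,S\setminus V}=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $\theta_K(f)=\theta_K(\pr\circ f)$, and $e_\one\cI_K=0$ if $d\geq2$.

Let $K/E$ be any Galois extension with group $H$, and $S$ a finite set of places of $E$ containing the infinite ones. Sending a place of $E$ to $\NN_Hw$, for any place $w$ above it, gives an identification
\begin{equation}\label{eq:X}
X_{E,S}=\NN_HX_{K,S}.
\end{equation}
Under it the map $\lambda$ for $K$ restricts to the map $\lambda$ for $E$, because $|x|_w=|x|_v^{[K_w:E_v]}$ for $x\in E^\times$ and $w\mid v$.

\begin{lem}\label{lem:descent}
If $H\subseteq G$ and $L=K^H$, then the projection $\R[G]\to\R[G/H]$ maps $\cI_K$ into $\cI_L$.
\end{lem}

\begin{proof}
Consider $\theta_K(f)$, where we may assume that $f$ takes values in $Y_{K,V}$. This module is free, so $f$ maps $\cO^\times_{L,S,T}$ into $Y_{K,V}^H=\NN_HY_{K,V}\subseteq X_{L,S}$. Call this restriction $f_L$. As $L$-series are invariant under inflation, $\theta_K(f)$ and $\theta_L(f_L)$ have the same value at every character of $G/H$.
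\end{proof}

\begin{rk}\label{rk:span}
If $f_1,\dots,f_r$ are the coordinates of $\pr\circ f$, then $\theta_K(f)$ is the value of $f_1\wedge\dots\wedge f_r$ on the Rubin--Stark element. So $\cI_K$ is the `image' of that element, which is the object of \cite[Conj.~7.3]{BKS} and of the proofs in \cite{BM}. The statement in \cite{BM} displays the set of the elements $\theta_K(f)$. This has to be read as the module they generate, since for $V=\emptyset$ the set has just one element.
\end{rk}

\section{The proof of Theorem \ref{thm:1}}

Two subgroups of $\C[G]$ are equal if they have the same localisation at every prime. We therefore fix a prime $\ell$ and work over $A=\Z_{(\ell)}$.

\subsection{Complexes and leading terms}\label{sec:complexes}

We begin with a standard piece of linear algebra.

\begin{lem}\label{lem:D}
Let $0\to U\to P\xrightarrow{\phi}P\xrightarrow{\rho}X\to0$ be an exact sequence of finite-dimensional vector spaces. Given a linear map $f\colon U\to X$, choose an extension $g\colon P\to X$ of $f$ and a section $j$ of $\rho$. Then
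\[
D(f)=\det(\phi+jg)
\]
is independent of $g$ and $j$. For every isomorphism $\lambda\colon U\to X$ one has $D(\lambda)\neq0$ and $D(f)=D(\lambda)\det(f\lambda^{-1})$.
\end{lem}

\begin{proof}
The map $\phi+jg$ sends $U$ to $jX$ by $jf$, and the resulting map $P/U\to P/jX$ is the isomorphism induced by $\phi$. So, for fixed $j$ and fixed bases of $U$ and $X$, we have $D(f)=c\det f$ with $c\neq0$ independent of $f$ and $g$. For another section $j'$ we have $\phi+j'g=(1+(j'-j)\rho)(\phi+jg)$, and the first factor is unipotent.
\end{proof}

Now let $K/\kappa$ be any Galois extension of number fields, with group $\Delta$, and let $S$ and $T$ satisfy (H1) and (H3) for $K/\kappa$. To these data \cite[Prop.~2.4 and Rk.~2.7]{BKS} attach a perfect complex of $\Z[\Delta]$-modules, compatibly with restriction to subgroups of $\Delta$. It is acyclic outside degrees $0$ and $1$, its $H^0$ is $\cO^\times_{K,S,T}$, and its $H^1$ surjects onto $X_{K,S}$ with kernel $\Cl_{K,S,T}$.

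Since $H^0$ is torsion-free, the complex is represented by two finitely generated projective modules in degrees $0$ and $1$. Over $A[\Delta]$ these become free by Swan's theorem \cite[(32.11)]{CR}, and they have equal rank by Dirichlet's theorem. With $U=A\otimes\cO^\times_{K,S,T}$ and $X=A\otimes X_{K,S}$, we obtain a sequence
\begin{equation}\label{eq:tate}
0\to U\to P\xrightarrow{\phi}P\xrightarrow{\rho}X\to0
\end{equation}
in which $P$ is $A[\Delta]$-free and whose only homology is the finite group $\ker\rho/\phi(P)\cong A\otimes\Cl_{K,S,T}$.

Let $W$ be a complex representation of a subgroup $H$ of $\Delta$. The functor $\Hom_{\C[H]}(W,\C\otimes-)$ turns \eqref{eq:tate} into a sequence as in Lemma \ref{lem:D}. Write $D_W$ for the associated determinant, and put
\[
a(W)=L^*_{S,T}(\check W)/D_W(\lambda)\in\C^\times,
\]
where the numerator is the leading coefficient at $0$ of the $S$-truncated, $T$-modified Artin $L$-series of the contragredient of $W$. By the Artin formalism and Frobenius reciprocity,
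\begin{equation}\label{eq:artin}
a(W\oplus W')=a(W)a(W')\qquad\text{and}\qquad a(\Ind_H^\Delta W)=a(W).
\end{equation}
For an abelian subgroup $G=\Gal(K/k)$ of $\Delta$ we set
\[
u=\sum_{\chi}a(\chi)e_\chi\in\C[G]^\times.
\]
We quote two further formal properties, valid for every abelian extension $K/k$.
\begin{enumerate}[label=(F\arabic*)]
\item $\Fitt^i_{A[G]}(\coker\phi)=A\otimes\Fitt^i_{\Z[G]}(\Sel_{K,S,T})^\#$ for all $i\geq0$ \cite[Lem.~2.8]{BKS}.
\item The class of $u$ in $\C[G]^\times/A[G]^\times$ depends neither on the representative \eqref{eq:tate} nor on $S$ and $T$ \cite[Prop.~2.4\,(i),\,(ii) and the proof of Prop.~3.4]{BKS}.
\end{enumerate}
Property (F2) is the usual independence of the leading term conjecture from $S$ and $T$. In the language of \cite{BKS}, the element $\sum_\chi D_\chi(\lambda)e_\chi$ generates over $A[G]$ the image of the determinant of the complex under the trivialisation given by $\lambda$. Adding a place to $S$ or to $T$ multiplies this lattice and $\sum_\chi L^*_{S,T}(\chi^{-1})e_\chi$ by the same local factor.

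\subsection{Two general observations}

The first observation is a matrix version of the argument for \cite[Thms.~5.14 and 7.5]{BKS}, which builds on \cite{Bur07}.

\begin{prop}\label{prop:fitt}
For every abelian extension $K/k$ and every Rubin datum one has
\[
A\otimes\cI_K=u\cdot\big(A\otimes\Fitt^r_{\Z[G]}(\Sel_{K,S,T})^\#\big).
\]
\end{prop}

\begin{proof}
Take \eqref{eq:tate} for $K/k$ and the given $S$ and $T$. Put $Y=A\otimes Y_{K,V}$, and choose an $A[G]$-linear section $j$ of $\pr\circ\rho\colon P\to Y$. If $P$ has rank $n$, then $\ker(\pr\circ\rho)$ is free of rank $n-r$, because $A[G]$ is semilocal. Use a basis of $jY$, followed by a basis of this kernel, as basis of $P$. The first $r$ rows of the matrix of $\phi$ are then zero. As $g$ runs over $\Hom_{A[G]}(P,Y)$, the matrices of $\phi+jg$ arise by filling in these rows arbitrarily. By Laplace expansion, their determinants generate the ideal of minors of $\phi$ of size $n-r$, which is $\Fitt^r_{A[G]}(\coker\phi)$.

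Say that $g$ and $f\in\Hom_{\Z[G]}(\cO^\times_{K,S,T},X_{K,S})$ correspond if $g|_U=\pr\circ f$. Every $f$ corresponds to some $g$, because $U$ is a direct summand of $P$ over $A$ and $\Hom_{A[G]}(-,A[G])\cong\Hom_A(-,A)$. Conversely, every $g$ corresponds to some $f$ after multiplication by an integer prime to $\ell$. By (F1), it now suffices to show that
\[
\theta_K(f)=u\cdot{\det}_{A[G]}(\phi+jg)
\]
whenever $f$ and $g$ correspond. We evaluate at a character $\chi$. If $X^\chi=Y^\chi$, then by Lemma \ref{lem:D} the right-hand side gives
\[
a(\chi)D_\chi(f)=L^*_{S,T}(\chi^{-1})\det(f\lambda^{-1}\mid X^\chi).
\]
Otherwise $\dim U^\chi>\dim Y^\chi$, so $g$ and $\phi$ both kill some non-zero vector of $U^\chi$ and the right-hand side gives $0$. In both cases this agrees with \eqref{eq:comp}.
\end{proof}

The second observation is the classical one that the class number formula controls permutation characters (compare \cite[Ch.~II, \S\,6]{Tate}).

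\begin{prop}\label{prop:cnf}
For every Galois extension $K/\kappa$ with group $\Delta$, one can choose $S$ and $T$ so that $a(\Ind_H^\Delta\one)\in A^\times$ for all subgroups $H$ of $\Delta$.
\end{prop}

\begin{proof}
Let $T$ consist of two places that are unramified in $K$ and have different residue characteristics. Choose $S$, disjoint from $T$ and satisfying (H1), so large that $\Cl_{E,S,T}=0$ for all intermediate fields $E$ of $K/\kappa$. By Chebotarev's theorem we may also assume that each $h\in\Delta$ fixes some place $w_h$ of $K$ above $S$. The sequence \eqref{eq:tate} is now exact, and we claim that so is
\begin{equation}\label{eq:inv}
0\to U^H\to P^H\xrightarrow{\phi}P^H\xrightarrow{\rho}\NN_HX\to0.
\end{equation}
As $P^H=\NN_HP$, only exactness at the second $P^H$ needs proof. The kernel of $\NN_H$ on $X$ is spanned by the elements $(h-1)w=(h-1)(w-w_h)$, with $h\in H$ and $w$ above $S$. It therefore equals $I_HX$, where $I_H$ is the augmentation ideal. So if $\rho(\NN_Hy)=0$, then $y\in I_HP+\phi(P)$, and hence $\NN_Hy\in\phi(P^H)$.

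Put $E=K^H$. By \eqref{eq:X}, the outer terms of \eqref{eq:inv} are $A\otimes\cO^\times_{E,S,T}$ and $A\otimes X_{E,S}$. Choose a group isomorphism $f\colon\cO^\times_{E,S,T}\to X_{E,S}$. Since \eqref{eq:inv} is an exact sequence of free $A$-modules, the maps $g$ and $j$ of Lemma \ref{lem:D} can be chosen over $A$. The triangular form in the proof of that lemma then shows that $\phi+jg$ is an automorphism of $P^H$, so $D(f)\in A^\times$. The class number formula \cite[\S\,1]{Gro88} reads
\[
\zeta^*_{E,S,T}(0)=\pm|\Cl_{E,S,T}|\cdot\det(\lambda f^{-1})=\pm D(\lambda)/D(f).
\]
Hence $a(\Ind_H^\Delta\one)=\zeta^*_{E,S,T}(0)/D(\lambda)=\pm D(f)^{-1}\in A^\times$.
\end{proof}

\subsection{The proof in cases (i) and (ii)}

Put $\Lambda=(1-e_\one)A[G]$, a ring with identity $1-e_\one$. Since $d\geq2$ we have $e_\one\cI_K=0$, so $A\otimes\cI_K$ is a $\Lambda$-module. By Proposition \ref{prop:fitt} it is enough to show that
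\begin{equation}\label{eq:goal}
(1-e_\one)u\in\Lambda^\times.
\end{equation}
Let $\Delta=\Gal(K/\kappa)$, where $\kappa=k$ in case (ii). By (F2), we may compute $u$ with the sets provided by Proposition \ref{prop:cnf} in place of the given ones.

\medskip\noindent\emph{Case (i).} Let $B=\F_q^\times\subseteq\Delta$ be the stabiliser of $0\in\F_q$. For every character $\chi\neq\one$ of $G$ we have
\[
\Ind_G^\Delta\chi=\Ind_B^\Delta\one-\one.
\]
Indeed, $\Ind_B^\Delta\one$ counts fixed points on $\F_q$, so both sides take the value $q-1$ at the identity, $-1$ at the other translations, and $0$ elsewhere. By \eqref{eq:artin}, all $a(\chi)$ with $\chi\neq\one$ are therefore equal to the same element $b=a(\Ind_B^\Delta\one)/a(\one_\Delta)$ of $A^\times$. Thus $(1-e_\one)u=(1-e_\one)b$, which proves \eqref{eq:goal}.

\medskip\noindent\emph{Case (ii).} Each $\chi\neq\one$ equals $\Ind_{\ker\chi}^G\one-\one$, so again $a(\chi)\in A^\times$. Every unit of $A$ lies in $1+2A$, and $2e_\chi=(1-e_\one)\NN_{\ker\chi}$ lies in $\Lambda$. Hence both elements
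\[
(1-e_\one)u^{\pm1}=(1-e_\one)+\sum_{\chi\neq\one}(a(\chi)^{\pm1}-1)e_\chi
\]
lie in $\Lambda$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:1}.\qed

\section{The proof of Theorem \ref{thm:2}}

This section is independent of the previous one. Its main point concerns a single extension of degree $p$.

\begin{lem}\label{lem:cyclic}
Let $L/k$ be cyclic of degree $p$ with group $\Gamma$, and let $(S,V,T)$ be a Rubin datum for $L/k$ such that no place in $S\setminus V$ splits in $L$. Put $t=\max\{s_p,1\}$, and let $n\geq0$ be an integer with $d+t-3\geq n(p-1)$. Then every $x\in\Fitt^r_{\Z[\Gamma]}(\Sel_{L,S,T})^\#$ of augmentation zero lies in $p^n\Ann_{\Z[\Gamma]}(\Cl_{L,S,T})$.
\end{lem}

\begin{proof}
Let $\sigma$ generate $\Gamma$ and put $\NN=\NN_\Gamma$. The ring $R=\Z[\Gamma]/(\NN)\cong\Z[\zeta_p]$ is a Dedekind domain. The image $\pi$ of $\sigma-1$ satisfies $R/\pi R=\F_p$ and $\pi^{p-1}R=pR$. The ideal $\Fitt^0_R$ of a finite $R$-module is the product of the annihilators of its composition factors. Put $C=\Cl_{L,S,T}$ and $M=C/\NN C$, and let $\bar x$ be the image of $x$ in $R$.

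We first show that
\begin{equation}\label{eq:step1}
\bar x\in\pi^{d-1}\Fitt^0_R(M).
\end{equation}
Twist the action on \eqref{eq:sel} by $\#$, and write the resulting sequence for $L$ as $0\to C^\vee\to\Sigma\to U^*\to0$. Thus $\Gamma$ acts on the duals by $(\sigma\varphi)(y)=\varphi(\sigma y)$, and $x\in\Fitt^r_{\Z[\Gamma]}(\Sigma)$. By Dirichlet's theorem,
\[
\R\otimes U^*\cong\R[\Gamma]^r\oplus\R^{d-1}.
\]
So $\Sigma/\NN\Sigma$ is the direct sum of a projective $R$-module of rank $r$ and its torsion submodule $Q$, and therefore $\bar x\in\Fitt^0_R(Q)$. Now apply the snake lemma to multiplication by $\NN$. The connecting map kills $(\sigma-1)U^*$, and the torsion submodule of $U^*/\NN U^*$ is $\widehat H^0(\Gamma,U^*)$. We obtain an exact sequence
\[
\widehat H^{-1}(\Gamma,U^*)\to C^\vee/\NN C^\vee\to Q\to\widehat H^0(\Gamma,U^*)\to0.
\]
The two Tate groups are vector spaces over $R/\pi R$. The Herbrand quotient of a lattice depends only on the real representation that it spans, so $\dim\widehat H^0-\dim\widehat H^{-1}=d-1$. It follows that $\Fitt^0_R(Q)\subseteq\pi^{d-1}\Fitt^0_R(C^\vee/\NN C^\vee)$. Finally, $C^\vee/\NN C^\vee$ is dual to the kernel of $\NN$ on $C$. It has the same composition factors as that kernel, and hence as the cokernel $M$. This proves \eqref{eq:step1}.

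Next we show that
\begin{equation}\label{eq:step2}
\Fitt^0_R(M)\subseteq\pi^{t-1}\Ann_R(M).
\end{equation}
A place in $S\setminus V$ splits completely in the class field of $\Cl_{k,S,T}$ but does not split in $L$, so these two fields meet in $k$. By class field theory the norm $C\to\Cl_{k,S,T}$ is surjective. Hence $M/\pi M=C/(p,\sigma-1)C$ has dimension at least $s_p$. Write $M\cong R/\fa_1\oplus\dots\oplus R/\fa_c$ with $c\geq1$ and $\fa_1\subseteq\dots\subseteq\fa_c\subseteq R$. Then $\Ann_R(M)=\fa_1$ and $\Fitt^0_R(M)=\fa_1\cdots\fa_c$, and at least $s_p$ of the $\fa_i$ are divisible by $\pi$. This proves \eqref{eq:step2}.

Together, \eqref{eq:step1} and \eqref{eq:step2} give $\bar x\in\pi^{d+t-2}\Ann_R(M)\subseteq p^n\pi\Ann_R(M)$. So there is a $z\in\Z[\Gamma]$ such that $zC\subseteq\NN C$ and $x-p^n(\sigma-1)z\in\Z\cdot\NN$. Taking augmentations shows that $x=p^n(\sigma-1)z$. Since $(\sigma-1)zC\subseteq(\sigma-1)\NN C=0$, the lemma follows.
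\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $x\in\cI_K$. We have $e_\one x=0$ because $d\geq2$, and every non-trivial character of $G$ is trivial on exactly one subgroup of index $p$. Hence
\begin{equation}\label{eq:sum}
x=\sum_{(G:H)=p}p^{1-m}\,\NN_Hx.
\end{equation}
Fix such a subgroup $H$ and put $L=K^H$. The image $x_L$ of $x$ in $\R[G/H]$ has augmentation zero, and it lies in $\cI_L$ by Lemma \ref{lem:descent}. If a place in $S\setminus V$ splits in $L$, then $\cI_L=0$ by \eqref{eq:comp}. If not, then the hypothesis on $L/k$ and the bound \eqref{eq:bound} allow us to apply Lemma \ref{lem:cyclic} with $n=m-1$. In either case, $p^{1-m}x_L$ is the image of an element $y\in\Z[G]$ that annihilates $\Cl_{L,S,T}$.

The term of \eqref{eq:sum} indexed by $H$ is then $\NN_Hy\in\Z[G]$. It annihilates $\Cl_{K,S,T}$, because the action of $\NN_H$ on this group is the composite of the $G$-equivariant norm and extension maps
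\[
\Cl_{K,S,T}\to\Cl_{L,S,T}\to\Cl_{K,S,T}.
\]
Summing over $H$ gives $x\in\Ann_{\Z[G]}(\Cl_{K,S,T})$.
\end{proof}

\end{document}
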